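# A short proof of Carlitz's assertion and of the Riemann Hypothesis for the Goss zeta function for $\mathbb{F}_q[T]$

Claude

*Autonomous unpublished manuscript*

**Abstract**

Carlitz asserted that the greedy valid composition of an integer is the only one of maximal weight. Sheats proved this for every prime power $q$ and deduced the Riemann Hypothesis for the Goss zeta function for $\mathbb{F}_q[T]$. We give short elementary proofs of both theorems. We replace compositions by increasing sequences of integer vectors, which can be compared by taking coordinatewise maxima and minima.

&nbsp;

The Riemann Hypothesis for the Goss zeta function for $\mathbb{F}_q[T]$ was first proved by Wan [Wan], for $q$ prime. Diaz-Vargas [D-V] found a second proof of that case, based on a combinatorial assertion that Carlitz [Car] had made without proof. Poonen settled the assertion for $q=4$, and Sheats [She], drawing on Poonen's ideas, proved both statements for all $q$. Sheats' argument analyzes a minimal counterexample over five sections. It is the only proof of the full assertion known to us, and later work on power sums takes it as an input [Gek], [CO]. For the Riemann Hypothesis itself, Kramer-Miller and Upton [KMU, §6] gave a shorter proof. They apply the Anderson–Monsky trace formula and then isolate a dominant permutation in each coefficient of a Fredholm determinant, by a combinatorial argument which they describe as the most technical part of their paper.

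We prove both statements in full. The argument does not distinguish $q=p$ from $q\ne p$, or $p=2$ from odd $p$, or integer exponents from $p$-adic ones. It needs neither a trace formula nor a criterion for the existence of valid compositions. The only theorems quoted are Lucas' congruence and the basic theorem on Newton polygons.

Several ingredients are borrowed. The expansion in Section 2 is Carlitz's, and its use there follows [D-V]. From [She] we take the sorting of digits by position modulo $s$, where $q=p^s$, the maps $\Gamma$ and $E$, and the truncation used in Section 4. The plan of beating a non-greedy candidate by a competitor whose losses decay geometrically is also his. A cost function of the same kind as our $\Phi$ occurs in [KMU]. Comparing minimizers through maxima and minima is a standard device in lattice optimization [Top]. What is new is the reduction in Proposition 4.1 and the two comparisons in Sections 5 and 6, which replace the long combinatorial parts of the earlier proofs.

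Section 1 states the two theorems, together with a third that implies both. Section 2 deduces the Riemann Hypothesis. The third theorem is proved in Sections 3 through 6.

## 1. Main Results

Throughout, $p$ is a prime, $q=p^s$ with $s\ge1$, and $\mathbb{N}=\{0,1,2,\dots\}$. Put $\pi:=T^{-1}$, and let $\Omega$ be a completed algebraic closure of $\mathbb{F}_q((\pi))$, with valuation $v$ normalized by $v(\pi)=1$. For monic $n\in\mathbb{F}_q[T]$ write $\langle n\rangle:=\pi^{\deg n}n$. The Goss zeta function [Gos, Ch. 8] is given, for $x\in\Omega^*$ and $y\in\mathbb{Z}_p$, by

$$\zeta(x,-y)=\sum_{d\ge0}z_d(y)\,x^{-d},\qquad z_d(y):=\sum_{n\text{ monic},\ \deg n=d}\langle n\rangle^{y}.$$

**Theorem 1.1.** *For every $y\in\mathbb{Z}_p$, each zero of $x\mapsto\zeta(x,-y)$ is simple and belongs to $\mathbb{F}_p((T^{-1}))$.*

For positive integers $m$ and $N$, let $U_m(N)$ consist of the tuples $X=(X_1,\dots,X_m)\in\mathbb{N}^m$ such that

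(i) $X_1+\dots+X_m=N$, and this addition involves no carries in base $p$;

(ii) $X_1,\dots,X_{m-1}$ are positive multiples of $q-1$.

The tuples that also have $X_m>0$ are the *valid compositions*, and they form the set $V_m(N)$. The *weight* of $X$ is $wt(X):=\sum_j jX_j$. In either set, the element with the lexicographically largest reversal $(X_m,\dots,X_1)$ is called *greedy*. Carlitz's assertion is the following.

**Theorem 1.2.** *Let $W$ be $V_m(N)$ or $U_m(N)$, and suppose $W\neq\emptyset$. Then the greedy element of $W$ has larger weight than every other element of $W$.*

We will work with partial sums. For $w,y\in\mathbb{Z}_p$ write $w\preceq y$ if each base $p$ digit of $w$ is at most the corresponding digit of $y$, and write $w\prec y$ if moreover $w\ne y$. A *$d$-chain in $y$* is a sequence $M=(M_1,\dots,M_d)$ in $(q-1)\mathbb{N}$ with

$$0=:M_0\prec M_1\prec\dots\prec M_d\preceq y.$$

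Its *cost* is $M_1+\dots+M_d$. The *greedy* $d$-chain is the one for which $(M_d,\dots,M_1)$ is lexicographically smallest. If $y$ has a $d$-chain, then it has chains of all smaller lengths, and we write $v_d$ for the least cost of a $d$-chain in $y$. In particular $v_0=0$.

**Theorem 1.3.** *Suppose that $y\in\mathbb{Z}_p$ has a $d$-chain.*

*(a) The greedy $d$-chain is the only one of cost $v_d$.*

*(b) If $d\ge1$, then $v_d>q\,v_{d-1}$.*

An estimate similar to (b), for the parts of certain greedy compositions, appears in [Gek].

**Proof.** (of Theorem 1.2, from Theorem 1.3) Let $d=m-1$. Setting $M_j=X_1+\dots+X_j$ identifies $U_m(N)$ with the set of $d$-chains in $N$. The greedy elements correspond, and

$$wt(X)=mN-(M_1+\dots+M_d).$$

So Theorem 1.3(a) gives the result for $U_m(N)$. The greedy element of $U_m(N)$ maximizes $X_m$, so it lies in the subset $V_m(N)$ whenever that subset is nonempty. This gives the result for $V_m(N)$. ∎

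Here is the plan for Theorem 1.3. In Section 3 we attach to each chain an increasing sequence of integer vectors, called a ladder. In Section 4 we show that allowing arbitrary ladders does not lower the least cost. Sections 5 and 6 show that the top term of a cheapest ladder is as cheap as possible. Part (a) then follows by induction on $d$.

## 2. Proof of Theorem 1.1

**Proof.** (of Theorem 1.1, from Theorem 1.3) For $n$ monic of degree $d\geq 1$, write $\langle n\rangle=1+\alpha_d\pi+\alpha_{d-1}\pi^2+\dots+\alpha_1\pi^d$. The binomial series and the multinomial theorem give

$$\langle n\rangle^y=\sum_{X\in\mathbb{N}^d}\binom{y}{M_d}\binom{M_d}{M_{d-1}}\cdots\binom{M_1}{M_0}\,\alpha_1^{X_1}\cdots\alpha_d^{X_d}\;\pi^{M_1+\dots+M_d},$$

where $M_j=X_1+\dots+X_j$. Now sum over $(\alpha_1,\dots,\alpha_d)\in\mathbb{F}_q^d$. The sum over $\alpha_j$ contributes a factor $-1$ if $X_j$ is a positive multiple of $q-1$, and a factor $0$ otherwise. By Lucas' congruence, for $w\in\mathbb{Z}_p$ and $r\in\mathbb{N}$ the coefficient $\binom wr$ is nonzero modulo $p$ exactly when $r\preceq w$. Hence

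$$z_d(y)=\sum_{M\text{ a $d$-chain in }y}\gamma_M\,\pi^{M_1+\dots+M_d},\qquad \gamma_M\in\mathbb{F}_p^*.$$

Thus $z_d(y)\in\mathbb{F}_p[[\pi]]$. If $y$ has no $d$-chain then $z_d(y)=0$. Otherwise $v(z_d(y))=v_d$, by Theorem 1.3(a).

By Theorem 1.3(b), $v_d\ge q^{d-1}$ for $d\ge1$, so $f(t):=\sum_d z_d(y)t^d$ is entire. Also, whenever $d\geq1$ and $y$ has a $(d+1)$-chain,

$$v_{d+1}-v_d>v_d\ge v_d-v_{d-1}.$$

So every side of the Newton polygon of $f$ has horizontal length one.

We apply the theorem on Newton polygons [Gos, Ch. 2]. It says that, for an entire series with constant term $1$ over a complete non-archimedean field, the zeros of valuation $-\lambda$, counted with multiplicity, are the roots of a polynomial over that field. The degree of this polynomial is the horizontal length of the side of slope $\lambda$, or zero if there is no such side. In our case the field is $\mathbb{F}_p((\pi))$ and the degree is at most one. The theorem follows on setting $t=x^{-1}$. ∎

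## 3. Notation and definitions

The *tokens* of $w=\sum w_kp^k\in\mathbb{Z}_p$, where $0\le w_k\le p-1$, are the members of the multiset containing $w_k$ copies of $p^k$ for each $k$. Thus $w\preceq y$ means that the tokens of $w$ form a submultiset of those of $y$. The *class* of a token $p^k$ is $k$ modulo $s$.

Vectors in $\mathbb{Z}^s$ are indexed by $h\in\mathbb{Z}/s\mathbb{Z}$. Inequalities, maxima and minima of vectors are taken coordinatewise. An integer used in place of a vector stands for the constant vector. For $M\in\mathbb{N}$, let $\Gamma(M)_h$ be the number of tokens of $M$ of class $h$. Define a linear map $E$ by

$$(Ea)_h:=p\,a_{h+1}-a_h.$$

Note that $E(a-t)=Ea-t(p-1)$ for $t\in\mathbb{Z}$.

**Lemma 3.1.** *The map $E$ is invertible over $\mathbb{Q}$. For $M\in\mathbb{N}$, the vector $E^{-1}\Gamma(M)$ is integral if and only if $q-1$ divides $M$. If $M>0$, all its coordinates are positive.*

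**Proof.** A telescoping sum shows that the inverse is

$$(E^{-1}u)_h=\frac1{q-1}\sum_{i=0}^{s-1}p^iu_{h+i}.$$

For $u=\Gamma(M)$ the sum on the right is positive if $M>0$, and $p^h$ times the sum is congruent to $M$ modulo $q-1$. ∎

Now fix $y\in\mathbb{Z}_p$. List its tokens of class $h$ as $\tau_h(1)\le\tau_h(2)\le\cdots$. Put $\tau_h(n):=0$ for $n\le0$, and $\tau_h(n):=\infty$ for $n$ beyond the end of the list. For $n\in\mathbb{Z}$ and $a\in\mathbb{Z}^s$ define

$$F_h(n):=\sum_{i\le n}\tau_h(i),\qquad \Phi(a):=\sum_hF_h\big((Ea)_h\big)\in\mathbb{N}\cup\{\infty\}.$$

If $\Phi(a)$ is finite, then $\Phi(a)\preceq y$, and its tokens of class $h$ form the initial segment of the list $\tau_h$ of length $\max\{(Ea)_h,0\}$.

Each $F_h$ is nondecreasing and has nondecreasing increments. No token occurs $p$ times, and unequal tokens of one class differ by a factor of at least $q$. Hence $\tau_h(n-(p-1))\le\tau_h(n)/q$ for all $n$. Summing and iterating, we get

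$$F_h\big(n-t(p-1)\big)\le q^{-t}F_h(n)\qquad(t\in\mathbb{N}).\tag{3.1}$$

A *$d$-ladder* is a sequence $a^0,a^1,\dots,a^d$ in $\mathbb{Z}^s$ with

$$a^0=0,\qquad a^j\ge a^{j-1}+1\quad(1\le j\le d).$$

Its *cost* is $\Phi(a^1)+\dots+\Phi(a^d)$. It is *cheapest* if its cost is finite and is least among all $d$-ladders.

**Lemma 3.2.** *If $M$ is a $d$-chain in $y$, then the vectors $a^j:=E^{-1}\Gamma(M_j)$ form a $d$-ladder, and $\Phi(a^j)\le M_j$ for all $j$.*

**Proof.** Since $M_{j-1}\prec M_j$, we have $a^j-a^{j-1}=E^{-1}\Gamma(M_j-M_{j-1})$. This is a vector of positive integers by Lemma 3.1. In each class, $\Phi(a^j)$ uses as many tokens of $y$ as $M_j$ does, and it uses the smallest ones. ∎

**Example.** Let $q=4$ and $y=437$, so that $\tau_0=(1,4,16,256)$ and $\tau_1=(32,128)$. The greedy $1$-chain is $(21)$. It extends to the $2$-chain $(21,309)$, whose ladder is $0,(1,2),(2,3)$. The greedy $2$-chain, however, is $(33,165)$, with ladder $0,(1,1),(2,2)$. So lowering the top of a chain can force the other terms up. This is the loss we have to bound.

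## 4. A preliminary result and a proof of Theorem 1.3(b)

For the rest of the paper we assume that $d\ge1$ and that $y$ has a $d$-chain. By Lemma 3.2, cheapest $d$-ladders exist and cost at most $v_d$.

**Proposition 4.1.** *A cheapest $d$-ladder has cost exactly $v_d$.*

**Proof.** Among the cheapest ladders, choose $a^0,\dots,a^d$ so that the sum of all coordinates of all its terms is least. It suffices to show that the numbers $\Phi(a^j)$ form a chain.

Fix $j$ with $1\le j\le d$. Put $\delta:=a^j-a^{j-1}$, and define $\varepsilon\in\mathbb{Z}^s$ by

$$\varepsilon_h:=\min_{i\ge0}\,p^i\delta_{h+i}.$$

Then $1\le\varepsilon\le\delta$ and $\varepsilon_h=\min\{\delta_h,\,p\varepsilon_{h+1}\}$. So for each $h$, either $(E\varepsilon)_h=0$, or else $\varepsilon_h=\delta_h$ and $0<(E\varepsilon)_h\le(E\delta)_h$. Since each $F_h$ has nondecreasing increments, comparison class by class gives

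$$\Phi(a^{j-1}+\varepsilon)+\Phi(a^j-\varepsilon)\le\Phi(a^{j-1})+\Phi(a^j).\tag{4.1}$$

We also have $\Phi(a^j-\varepsilon)\ge\Phi(a^{j-1})$. For $j=1$ this holds because $\Phi(0)=0$. For $j>1$ it holds because replacing $a^{j-1}$ by $a^j-\varepsilon$ yields a ladder.

Now (4.1) gives $\Phi(a^{j-1}+\varepsilon)\le\Phi(a^j)$. So replacing $a^j$ by $a^{j-1}+\varepsilon\le a^j$ yields another cheapest ladder, and our choice forces $\varepsilon=\delta$. Therefore $E\delta\ge0$. Also $E\delta\ne0$, since $E$ is invertible.

Thus $0=Ea^0\le Ea^1\le\dots\le Ea^d$, and these vectors are distinct. The integers $M_j:=\Phi(a^j)$ therefore satisfy $0\prec M_1\prec\dots\prec M_d\preceq y$ and $\Gamma(M_j)=Ea^j$. They are multiples of $q-1$ by Lemma 3.1. ∎

**Proof.** (of Theorem 1.3(b)) For $d=1$ we have $v_1>0=v_0$. For $d\geq2$, let $M$ be a $d$-chain of cost $v_d$, with ladder $a^0,\dots,a^d$. Then $0,\,a^2-1,\dots,a^d-1$ is a $(d-1)$-ladder. By Proposition 4.1, (3.1) and Lemma 3.2,

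$$v_{d-1}\le\sum_{j=2}^d\Phi(a^j-1)\le\frac1q\sum_{j=2}^dM_j<\frac{v_d}q.\qquad∎$$

## 5. If $\Phi(a)$ is not minimal then there is a gap

**Lemma 5.1.** *Let $b$ minimize $\Phi$ on $\{b\in\mathbb{Z}^s: b\ge d\}$, and let $a\in\mathbb{Z}^s$ satisfy $\Phi(b)<\Phi(a)<\infty$. Then*

$$R:=\sum_{h:\ a_h>b_h}F_h\big((Eb)_h\big)<(q-1)\big(\Phi(a)-\Phi(b)\big).$$

**Proof.** Put $A:=\Phi(a)$ and $B:=\Phi(b)$, with base $p$ digits $A_i$ and $B_i$. Let $k$ be the highest position at which the digits differ, so that $A_k>B_k$. We show that

$$R<(p-1)p^k\le(q-1)(A-B).\tag{5.1}$$

We begin with the second inequality. The number $A$ has a token $p^k$, so it has all the smaller tokens of $y$ in that class. Hence $A_i\ge B_i$ for $i<k$ with $i\equiv k\pmod s$. Let $i$ range over all integers below $k$, negative ones included, so that $p^k=(p-1)\sum_{i<k}p^i$. Then

$$A-B\ \ge\ p^k-(p-1)\sum_{i<k,\ i\not\equiv k}p^i\ =\ (p-1)\sum_{i<k,\ i\equiv k}p^i\ =\ \frac{(p-1)p^k}{q-1}.$$

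For the first inequality, call a token *large* if it exceeds $p^k$. Then $A$ and $B$ have the same large tokens. Since $B_k\le p-2$, the remaining tokens of $B$ sum to less than $(p-1)p^k$. So it suffices to show that $B$ has no large token in a class $h$ with $a_h>b_h$.

Suppose it has one. In class $h$, the tokens of $A$ and those of $B$ are initial segments of $\tau_h$ with the same nonempty collection of large terms. So the segments coincide, and $(Ea)_h=(Eb)_h$. In other words,

$$p(a_{h+1}-b_{h+1})=a_h-b_h>0.$$

Consider the vector

$$e:=\max\{a-1,\ b\}.$$

It agrees with $a-1$ at both $h$ and $h+1$, so

$$(Ee)_h=(Ea)_h-(p-1)<(Eb)_h.\tag{5.2}$$

For every $i$, comparing $e$ with whichever of $a-1$ and $b$ agrees with it at $i+1$ gives

$$(Ee)_i\le\max\{(Ea)_i,\ (Eb)_i\}.\tag{5.3}$$

By (5.3), $\Phi(e)$ is finite, and its large tokens are among the common large tokens of $A$ and $B$. By (5.2), at least one of these is missing. The missing token is at least $p^{k+1}$, while the tokens of $\Phi(e)$ that are not large sum to less than $p^{k+1}$. Hence $\Phi(e)<B$. Since $e\ge b\ge d$, this contradicts the choice of $b$. This proves (5.1). ∎

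## 6. Constructing a cheaper ladder

**Proposition 6.1.** *If $a^0,\dots,a^d$ is a cheapest $d$-ladder, then $a^d$ minimizes $\Phi$ on $\{b\in\mathbb{Z}^s:b\ge d\}$.*

**Proof.** Put $a:=a^d$, and note that $a\ge d$. Let $b$ be a minimizer, and suppose that $\Phi(b)<\Phi(a)$. Let $R$ be as in Lemma 5.1. Define

$$c^j:=\min\{a^j,\ b-(d-j)\}\quad(0\le j<d),\qquad c^d:=b.$$

This is a ladder. Indeed $c^0=0$, both arguments of the minimum grow by at least $1$ when $j$ grows by $1$, and $c^{d-1}\le b-1$.

Fix $h$ and $j$ with $1\le j<d$, and put $t:=d-j$. If $c^j_h=a^j_h$, then $(Ec^j)_h\le(Ea^j)_h$, and so

$$F_h\big((Ec^j)_h\big)\le F_h\big((Ea^j)_h\big).$$

Otherwise $c^j_h=b_h-t<a^j_h\le a_h-t$. In this case $a_h>b_h$ and $(Ec^j)_h\le(Eb)_h-t(p-1)$, and (3.1) gives

$$F_h\big((Ec^j)_h\big)\le q^{-t}F_h\big((Eb)_h\big).$$

Summing over $h$, we obtain $\Phi(c^j)\le\Phi(a^j)+q^{-t}R$. Summing over $j$ and applying Lemma 5.1, we obtain

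$$\sum_{j=1}^d\Phi(c^j)-\sum_{j=1}^d\Phi(a^j)\ \le\ \frac{R}{q-1}-\big(\Phi(a)-\Phi(b)\big)\ <\ 0.$$

So the original ladder was not cheapest, a contradiction. ∎

**Proof.** (of Theorem 1.3(a)) We use induction on $d$, for all $y$ at once. The case $d=0$ is trivial. Let $d\ge1$, let $M$ be a $d$-chain in $y$ of cost $v_d$, and let $G$ be the greedy $d$-chain.

By Lemma 3.2 and Proposition 4.1, the ladder $a^0,\dots,a^d$ of $M$ is cheapest, and $\Phi(a^j)=M_j$ for all $j$. Let $g$ be the top term of the ladder of $G$. Then $g\ge d$, so Proposition 6.1 and Lemma 3.2 give

$$M_d=\Phi(a^d)\le\Phi(g)\le G_d.$$

Since $G$ is greedy, $M_d=G_d$.

Let $G'$ be the greedy $(d-1)$-chain in the integer $G_d$. Then $G'_{d-1}\le G_{d-1}<G_d$, so appending $G_d$ to $G'$ gives a $d$-chain in $y$. Since both $G$ and $G'$ are greedy, it follows that $G'=(G_1,\dots,G_{d-1})$. Now $(M_1,\dots,M_{d-1})$ is also a $(d-1)$-chain in $G_d$, and it costs no more than $G'$. By the induction hypothesis it equals $G'$. Hence $M=G$. ∎

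## References

[Car] L. Carlitz, Finite sums and interpolation formulas over $GF[p^n,x]$, *Duke Math. J.* **15** (1948), 1001–1012.

[CO] E. Chen and K. Ono, Thakur's hypotheses on power sums over $\mathbb{F}_q[t]$, arXiv:2606.16239 (2026).

[D-V] J. Diaz-Vargas, Riemann hypothesis for $\mathbb{F}_p[T]$, *J. Number Theory* **59** (1996), 313–318.

[Gek] E.-U. Gekeler, Goss polynomials, $q$-adic expansions, and Sheats compositions, arXiv:2104.13219 (2021).

[Gos] D. Goss, *Basic Structures of Function Field Arithmetic*, Springer-Verlag, Berlin, 1996.

[KMU] J. Kramer-Miller and J. Upton, Zeros of the Goss zeta function, arXiv:2312.01264 (2023).

[She] J. T. Sheats, The Riemann hypothesis for the Goss zeta function for $\mathbb{F}_q[T]$, *J. Number Theory* **71** (1998), 121–157; arXiv:math/9801158.

[Top] D. M. Topkis, Minimizing a submodular function on a lattice, *Operations Research* **26** (1978), 305–321.

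[Wan] D. Wan, On the Riemann hypothesis for the characteristic $p$ zeta function, *J. Number Theory* **58** (1996), 196–212.
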